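\documentclass[prl,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand*{\cum}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand*{\HS}{\mathrm{HS}}

\begin{document}

\title{From statics to KPZ: a lower bound on the phonon linewidth of the 1D Bose gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a lower bound with the Kardar--Parisi--Zhang (KPZ) exponent on the width of the thermal phonon line in one dimension. With the width defined as the mean absolute detuning from the sound frequency, every sufficiently wide band of small wavevectors contains a $k$ at which it is at least $\lambda|k|^{3/2}/5$, where $\lambda$ is the KPZ coefficient given by thermodynamics. The bound holds for the Hamiltonian dynamics of the lattice Gross--Pitaevskii equation in a low temperature window, and for Galilean invariant chains as $k\to0$. It requires no assumption about time-dependent correlations. For the quantum Bose gas, short-ranged static correlations and $\lambda\neq0$ imply a dynamical exponent $z\le3/2$.
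\end{abstract}

\maketitle

Sound in a one dimensional fluid is believed to be damped much more strongly than the Navier--Stokes equations allow. For the Bose gas at temperature $T>0$ the theoretical evidence is of two kinds:
\begin{enumerate}
\item Kulkarni and Lamacraft \cite{KL} simulated a discretized Gross--Pitaevskii equation (GPE). They found phonon peaks in the dynamical structure factor of width $\propto|k|^{z}$, with $z=1.510\pm0.018$.
\item Nonlinear fluctuating hydrodynamics \cite{vB,Spohn,KHS,MS} assigns these peaks to the Kardar--Parisi--Zhang (KPZ) class \cite{KPZ}, which has $z=3/2$. Self-consistent one-loop theories give the same exponent \cite{Andreev,Alilou}.
\end{enumerate}

Neither amounts to a proof that the damping is anomalous. Rigorous superdiffusive bounds are known for exclusion processes \cite{LQSY,QV,BS}, for their dissipative quantum versions \cite{Roy}, and for a chain with added noise \cite{BG}, all of which have randomness built into the dynamics. For Hamiltonian systems the closest work is that of Doyon \cite{Doyon}, who extended Prosen's method of quadratic charges \cite{Prosen} (see also Ref.~\cite{Medenjak}). He obtained $z\le3/2$ on the assumption that \emph{time-dependent three-point} functions cluster on the scale of the sound peak. That assumption is itself an unproved property of the long time dynamics.

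In this work we obtain a bound with the KPZ exponent, and an explicit prefactor, from equal-time correlations alone. Let $S_+(k,\omega)$ be the power spectrum of the normalized right-moving sound mode, which gives rise to the phonon peak at $\omega=ck$. We define the linewidth by
\begin{equation}
\label{width}
\Gamma_k=\int\frac{d\omega}{2\pi}\,|\omega-ck|\,S_+(k,\omega).
\end{equation}
Our main result is that for small $\kappa$
\begin{equation}
\label{main}
\gamma(\kappa)\equiv\max_{\kappa\le k\le M\kappa}\frac{\Gamma_k}{k^{3/2}}\ \ge\ \frac{\lambda}{5},
\end{equation}
where $M$ is an absolute constant and $\lambda$ is a thermodynamic coefficient. For bosons of mass $m$ and density $\rho_0$ described by the GPE, $\lambda\simeq\frac32\sqrt{T/m\rho_0}$. The range of validity is given in Theorem~2.

Equation~\eqref{main} should be compared with the KPZ conjecture \cite{vB,Spohn,KHS}
\begin{equation}
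\label{kpz}
S_+(k,\omega)\simeq\frac{1}{\lambda|k|^{3/2}}\,f_{\rm PS}\!\left(\frac{\omega-ck}{\lambda|k|^{3/2}}\right),
\end{equation}
which contains the same $\lambda$. The Pr\"ahofer--Spohn function $f_{\rm PS}(x)$ decays as $|x|^{-7/3}$ \cite{PS}, so its first absolute moment is finite. Replacing the real space KPZ profile by a Gaussian of the same variance, $0.51$, gives the estimate $\Gamma_k\approx0.8\lambda|k|^{3/2}$. Our bound therefore matches the conjectured width up to a factor of about four. A diffusive Lorentzian, cut off at microscopic frequencies, has $\Gamma_k\sim k^2\ln(1/k)$ and is excluded.

\emph{Hydrodynamic description}. Consider a translation invariant Hamiltonian system on a ring of $N$ sites, in a stationary Gibbs state. The lattice spacing, $\hbar$ and $k_B$ are set to one, and $N\to\infty$ is taken before any other limit. The sound mode $\phi_n$ obeys
\begin{equation}
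\label{cont}
\dot\phi_n=J_n-J_{n+1}+s_n .
\end{equation}
Here $\phi_n$, $J_n$ and $s_n$ are real, have zero mean, and depend on a fixed number of sites near $n$. The source $s_n$ allows for phase slips. With $\phi_k=N^{-1/2}\sum_ne^{-ikn}\phi_n$ we have $S_+(k,\omega)=\int dt\,e^{i\omega t}\langle\phi_k(t)\phi_k^*(0)\rangle$ and $\Gamma_{-k}=\Gamma_k$.

Write $\cum{A,B}=\sum_n\langle A_0B_n\rangle_c$ and $\cum{A,B,B'}=\sum_{n,n'}\langle A_0B_nB'_{n'}\rangle_c$ for summed equal-time cumulants. We normalize $\cum{\phi,\phi}=1$ and define, as in Ref.~\cite{Spohn},
\begin{equation}
\label{coupling}
\begin{gathered}
c=\cum{J,\phi},\qquad \hat J=J-c\phi,\\
G=\tfrac12\cum{\hat J,\phi,\phi},\qquad\lambda=2\sqrt2\,|G| .
\end{gathered}
\end{equation}
Thus $\cum{\hat J,\phi}=0$, and $G\phi^2$ is the nonlinear current of the Burgers equation. With $\|A\|_p=\langle|A|^p\rangle^{1/p}$, we need two properties of the Gibbs state:

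(i) $\|\phi_n\|_p$ and $\|J_n\|_p$ are finite for every $p<\infty$.

(ii) If $A$ depends on an interval of sites, and $B$ on sites at distance at least $d$ from that interval, then
\begin{equation*}
|\langle AB\rangle-\langle A\rangle\langle B\rangle|\le Ce^{-d/\ell}\|A\|_4\|B\|_4 .
\end{equation*}

\textbf{Theorem 1.} \emph{There is an absolute constant $M$ such that, if (i) and (ii) hold, then for $\kappa\le\kappa_0$ and all sufficiently large $N$}
\begin{equation}
\label{thm1}
\gamma(\kappa)\ge0.201\,\lambda-C\kappa^{1/2}|\ln\kappa|^3-C\kappa^{-2}\|s_0\|_2 .
\end{equation}
\emph{The constants $C$ and $\kappa_0$ depend only on the bounds in (i) and (ii) and on the range of $\phi$ and $J$.}

We apply this to two discretizations of the Bose fluid. The first is the nearest-neighbor lattice GPE, with $\Psi_n=\sqrt{\rho_n}e^{i\theta_n}$, $H=\sum_n\varepsilon_n$, $g>0$, and
\begin{equation}
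\label{gpe}
\varepsilon_n=\frac{|\Psi_{n+1}-\Psi_n|^2}{2m}+\frac g4\left(\varrho_n^2+\varrho_{n+1}^2\right),
\end{equation}
where $\varrho_n=\rho_n-\rho_0$. The chemical potential $g\rho_0$ is included in $H$. The sound mode is given in Eq.~\eqref{mode} below.

For the second, we drop the quantum pressure and divide the fluid into cells of mass $m$, momentum $p_n$ and length $l_n$. This preserves Galilean invariance and gives
\begin{equation}
\label{chain}
H=\sum_n\left[\frac{p_n^2}{2m}+V(l_n)\right],\qquad V(l)=\frac{g}{2l},\quad l>0 .
\end{equation}
We also allow $V$ to be a confining polynomial, which gives the Fermi--Pasta--Ulam--Tsingou chains.

\textbf{Theorem 2.} \emph{(a) For the lattice GPE, fix $m,g,\rho_0$ and $\delta>0$. There are $T_0,E_0>0$ such that}
\begin{equation}
\label{thm2}
\gamma(\kappa)\ge\frac{3}{10}\sqrt{\frac{T}{m\rho_0}}
\end{equation}
\emph{whenever $T<T_0$ and $e^{-E_0/T}\le\kappa\le T^{1+\delta}$.}

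\emph{(b) For the chains \eqref{chain}, Eq.~\eqref{main} holds for all sufficiently small $\kappa$ at every temperature and pressure, with $\lambda=\sqrt{T/m}\,|\partial\ln c/\partial l|_{\rm ad}$. The derivative is taken along an adiabat. For $V=g/2l$ and any pressure $P>0$, $\lambda$ can vanish only at isolated temperatures.}

The lower limit in (a) reflects the phase slips of the lattice model, which are expected to destroy the sound mode at exponentially long wavelengths \cite{MS}.

\emph{Equations of motion}. We begin the proof of Theorem~1 by following two wavepackets that move at the speed of sound. Let $f$ and $w$ be real functions whose Fourier transforms $\tilde f,\tilde w$ are smooth and supported in $1\le|q|\le M$, with $\int w^2dx=1$. Let $f_\kappa(x)=\sqrt\kappa f(\kappa x)$, wrapped around the ring, and likewise $w_\kappa$. Set
\begin{equation*}
X=\sum_nf_\kappa(n-x_0)\phi_n,\qquad Y=\sum_nw_\kappa(n-x_0)\phi_n .
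\end{equation*}
We treat $x_0$ as an additional coordinate, uniformly distributed around the ring, with $\dot x_0=c$. The enlarged ensemble is stationary. Time evolution is therefore a unitary group $A_t=e^{-i\Omega t}A$ for the inner product $(A,B)=\langle A^*B\rangle$.

Since $\int_0^\infty dt\,(1-\cos\nu t)/t^2=\pi|\nu|/2$, the mean absolute frequency of an observable can be written as
\begin{equation}
\label{W}
W(A)\equiv(A,|\Omega|A)=\frac1\pi\int_0^\infty\frac{dt}{t^2}\,\|A_t-A\|_2^2 .
\end{equation}
If $|F'|\le1$, then $|F(Y_t)-F(Y)|\le|Y_t-Y|$ on every trajectory, so $W(F(Y))\le W(Y)$. This is the classical contraction property of Dirichlet forms \cite{BD}. The Cauchy--Schwarz inequality gives $|(\Omega X,B)|^2\le W(X)W(B)$ for any $B$. Hence
\begin{equation}
\label{key}
\langle\dot X\,F(Y)\rangle^2\le W(X)\,W(Y).
\end{equation}
The left side is an equal-time average, while the right side involves only the two-point function $S_+$. This is why no control of time-dependent three-point functions is needed.

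Different wavevectors are uncorrelated, so for $N\to\infty$
\begin{equation}
\label{WX}
W(X)=\frac1{N\kappa}\sum_k|\tilde f(k/\kappa)|^2\,\Gamma_k\le\gamma(\kappa)\,\kappa^{3/2}[f]^2,
\end{equation}
where $[f]^2=\int\frac{dq}{2\pi}|q|^{3/2}|\tilde f(q)|^2$. The same holds for $Y$ and $w$. Summing Eq.~\eqref{cont} by parts gives
\begin{equation}
\label{Xdot}
\begin{gathered}
\dot X=\sum_nf'_\kappa(n-x_0)\hat J_n+\mathcal R,\\
\|\mathcal R\|_2\le C\kappa^2+C\kappa^{-1/2}\|s_0\|_2 .
\end{gathered}
\end{equation}
The first error comes from replacing a lattice difference of $f_\kappa$ by its derivative. It has the form $\sum_n\alpha_nJ_n$ with $\sum_n\alpha_n^2=O(\kappa^4)$, and the correlations of $J$ are summable by (ii). The second error is $\sum_nf_\kappa s_n$, bounded by the triangle inequality.

\emph{Static correlations}. We evaluate the left side of Eq.~\eqref{key} at fixed $x_0$, using a local expansion of the type introduced by Stein and Tikhomirov \cite{Stein}. Let $A$ be $\hat J$ or $\phi$, and let $F$ have bounded first, second and third derivatives.

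Fix a site $n$ and put $R=4\ell|\ln\kappa|$. Let $Z_1,Z_2,Z_3$ be the contributions to $Y$ from sites whose distance from $n$ lies in $[0,R]$, $(R,2R]$ and $(2R,3R]$ respectively. Put $Y_j=Y-Z_1-\dots-Z_j$. By (i), $\|Z_j\|_p=O(\kappa^{1/2}R)$. Expand $F(Y)$ about $Y_1$, expand $F'(Y_1)$ about $Y_2$, and evaluate the second derivatives at $Y_3$. This gives
\begin{multline*}
F(Y)=F(Y_1)+Z_1F'(Y_2)\\
+\left(\tfrac12Z_1^2+Z_1Z_2\right)F''(Y_3)+O\Big(\sum_j|Z_j|^3\Big).
\end{multline*}
Now multiply by $A_n$ and average. In each of the three explicit terms, the function of $Y_j$ is separated from its prefactor by $R-O(1)$ sites. By (ii) the averages factorize with error $O(\kappa^3)$. With $w_n=w_\kappa(n-x_0)$, the prefactors have averages
\begin{gather*}
\langle A_n\rangle=0,\qquad\langle A_nZ_1\rangle=w_n\cum{A,\phi}+O(\kappa^{3/2}R^2),\\
\langle A_n(\tfrac12Z_1^2+Z_1Z_2)\rangle=\tfrac12w_n^2\cum{A,\phi,\phi}+O(\kappa^2R^3).
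\end{gather*}
Here we used $w'_\kappa=O(\kappa^{3/2})$, and the fact that by (ii) second and third cumulants decay exponentially in the largest separation of their arguments. Replacing $F''(Y_3)$ by $F''(Y)$ we find
\begin{multline}
\label{local}
\langle A_nF(Y)\rangle=w_n\cum{A,\phi}\langle F'(Y_2)\rangle\\
+\tfrac12w_n^2\cum{A,\phi,\phi}\langle F''(Y)\rangle+O(\kappa^{3/2}R^3).
\end{multline}

First take $A=\phi$ and $F(y)=e^{i\vartheta y}$. Multiplying by $w_n$ and summing over $n$ gives $\langle Ye^{i\vartheta Y}\rangle=i\vartheta\langle e^{i\vartheta Y}\rangle+O(\kappa^{1/2}R)$ for bounded $\vartheta$. Integrating this differential equation shows that $\langle e^{i\vartheta Y}\rangle\to e^{-\vartheta^2/2}$. Thus $Y$ tends to a unit Gaussian as $\kappa\to0$, uniformly in $x_0$ and over all systems with the same bounds in (i) and (ii).

Next take $A=\hat J$ and $F(y)=(y^2+y_0^2)^{1/2}$, for which $|F'|\le1$ and $\|F(Y)\|_2\le C$. The first term of Eq.~\eqref{local} now vanishes. We insert the rest in Eq.~\eqref{Xdot} and use $\sum_n|f'_\kappa|=O(\kappa^{1/2})$. Sums over $n$ equal the corresponding integrals because $f$ and $w$ are band limited, so
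\begin{multline}
\label{static}
\kappa^{-3/2}\langle\dot XF(Y)\rangle=G\,\langle F''(Y)\rangle\int f'w^2dx\\
+O(\kappa^{1/2}R^3)+O(\kappa^{-2}\|s_0\|_2).
\end{multline}
For a unit Gaussian $\langle F''\rangle=\langle YF'\rangle$, which tends to $\sqrt{2/\pi}$ as $y_0\to0$. Equations~\eqref{key}, \eqref{WX} and \eqref{static} therefore give Eq.~\eqref{thm1}, with a coefficient of $\lambda$ as close as we please to
\begin{equation}
\label{ratio}
\frac{\left|\int f'w^2dx\right|}{2\sqrt\pi\,[f]\,[w]} .
\end{equation}

It remains to choose the wavepackets. For $w=\pi^{-1/4}e^{-x^2/2}$ and $f=xe^{-x^2/2}$,
\begin{equation*}
\int f'w^2dx=\left(\tfrac23\right)^{3/2},\quad[w]^2=\frac{I}{\sqrt\pi},\quad[f]^2=\frac{5I}4,
\end{equation*}
where $I=\int|q|^{3/2}e^{-q^2}dq=0.90640\ldots$ is the gamma function at $5/4$. The ratio \eqref{ratio} is then $0.2017\ldots$. It is continuous in the Sobolev norm $H^1$. We may therefore cut off $\tilde f$ and $\tilde w$ smoothly near $0$ and $\infty$, and renormalize $w$, while keeping the ratio above $0.201$. A norm-preserving dilation leaves it unchanged and moves the supports into $1\le|q|\le M$. This fixes $M$ and proves Theorem~1.

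\emph{Lattice GPE}. To prove Theorem~2(a) we must verify (i) and (ii) uniformly as $T\to0$, and compute $G$. The hydrodynamic fields are those of Ref.~\cite{MS}. Let $r_n=\theta_{n+1}-\theta_n\in(-\pi,\pi]$. We include the conserved twist of the boundary condition in the ensemble, so that the Gibbs measure is $\propto e^{-H/T}\prod_nd\rho_ndr_n$. Hamilton's equations give
\begin{gather*}
\dot\rho_n=j_{n-1}-j_n,\qquad\dot\varepsilon_n=Q_n-Q_{n+1},\\
j_n=\frac{\partial H}{\partial r_n},\qquad Q_n=j_{n-1}\frac{\partial\varepsilon_n}{\partial\rho_n}+j_n\frac{\partial\varepsilon_{n-1}}{\partial\rho_n}.
\end{gather*}
Both currents are polynomials in $\Psi$ and $\Psi^*$.

The phase difference is singular at $\rho=0$ and $r=\pi$. Let $\zeta$ be a smooth even function, equal to one near the origin and vanishing outside $|x|<\frac12\min(\rho_0,\pi)$, and put
\begin{equation*}
u_n=r_n\zeta(r_n)\zeta(\varrho_n)\zeta(\varrho_{n+1}),\qquad\mu_n=\zeta(\varrho_n)\frac{\partial H}{\partial\rho_n}.
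\end{equation*}
Then $\dot u_n-\mu_n+\mu_{n+1}$ is polynomially bounded and vanishes in a fixed neighborhood of the ground state. With all means subtracted, the sound mode and its current are
\begin{equation}
\label{mode}
\begin{split}
\phi_n&=a(\rho_n-\sigma\varepsilon_n)+bu_n,\\
J_n&=a(j_{n-1}-\sigma Q_n)+b\mu_n .
\end{split}
\end{equation}
The coefficient $\sigma=\cum{\rho,\varepsilon}/\cum{\varepsilon,\varepsilon}$ removes the heat mode from the density. We choose $a,b>0$ so that each of the two terms contributes $1/2$ to $\cum{\phi,\phi}$. Their cross term vanishes by the symmetry $r\to-r$.

For some $C_0>0$ the energy satisfies
\begin{equation}
\label{dom}
\varepsilon_n\ge C_0\left(\varrho_n^2+\varrho_{n+1}^2+r_n^2\right).
\end{equation}
Indeed, the kinetic term controls $r_n^2$ when both densities exceed $\rho_0/2$. Otherwise the potential term is bounded below, and $|r_n|\le\pi$.

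Rescale $\varrho=\sqrt T x$ and $r=\sqrt T y$, and introduce the transfer kernel $K(x_n,x_{n+1})=\int dy_n\,e^{-\varepsilon_n/T}$, extended by zero to negative densities. By Eq.~\eqref{dom} its integrand is dominated by a Gaussian independent of $T$. Taylor expansion then gives $K=K_0+\sqrt TK_1+O(T)$ in Hilbert--Schmidt norm, with $K_0$ a positive Gaussian kernel. The same domination applies when polynomially bounded observables are inserted. The leading eigenvalue of $K_0$ is simple and isolated in modulus, so the gap of $K$ is uniform for small $T$.

Normalize the leading eigenvalue to one. Then $K^d$ equals the leading projector up to an error exponentially small in $d$. For bounded $A$ and $B$ as in (ii),
\begin{equation*}
\langle AB\rangle=\mathrm{Tr}(\mathcal AK^{d_1}\mathcal BK^{d_2})/\mathrm{Tr}K^N,
\end{equation*}
where $d_1,d_2\ge d-1$, and the operators $\mathcal A,\mathcal B$ have norms at most $\sup|A|$ and $\sup|B|$. Inserting the projectors gives (ii) with supremum norms. Truncating $A$ and $B$ gives (ii) as stated, with a larger $\ell$.

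At Gaussian order $\cum{\rho,\rho}=T/g$, $\cum{u,u}=mT/\rho_0$ and $\cum{\varepsilon,\varepsilon}=T^2$. The cumulant $\cum{\rho,\varepsilon}$ vanishes at this order and is therefore $O(T^2)$. It follows that $\sigma=O(1)$, and that $a^2=g/2T$ and $b^2=\rho_0/2mT$ up to relative errors $O(\sqrt T)$. Gaussian domination now gives (i) uniformly in $T$. It also gives $\|s_0\|_2\le Ce^{-3E_0/T}$ for some $E_0>0$, since $s_0$ vanishes unless a rescaled variable is of order $T^{-1/2}$.

To find $G$, multiply the Gibbs weight by $e^{h\sum_n\phi_n}$. This changes the temperature to $T'=T/(1+\eta h)$, where $\eta=a\sigma T=O(\sqrt T)$. Integration by parts in $r_n$ and $\rho_n$ gives
\begin{equation*}
\langle j\rangle_h=bhT',\quad\langle\mu\rangle_h=ahT',\quad\langle Q\rangle_h=\langle j\rangle_h\langle\mu\rangle_h,
\end{equation*}
up to exponentially small terms from the cutoffs. Hence
\begin{equation*}
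\langle J\rangle_h=2abT\left[h-\tfrac32\eta h^2+O(h^3)\right].
\end{equation*}
To the same accuracy $c=2abT$, which tends to $\sqrt{g\rho_0/m}$, and $\cum{J,\phi,\phi}=-3c\eta$.

The cumulants of $\phi$ are generated by the logarithm $\psi(h)$ of the leading eigenvalue of the tilted kernel. In the Gaussian theory the tilt shifts the fields uniformly, to leading order by $\varrho=h\sqrt{T/2g}$ and $r=h\sqrt{mT/2\rho_0}$. On a uniform configuration the cubic part of $\varepsilon_n$ is $\varrho r^2/2m$. First order perturbation theory therefore gives
\begin{equation*}
\psi(h)=\frac{h^2}{2(1+\eta h)}-\frac{h^3}{4\rho_0}\sqrt{\frac T{2g}}+\psi_2(h)+O(T),
\end{equation*}
where $\psi_2$ is a polynomial of degree at most two. The remainder is uniform in a fixed complex disc about $h=0$, so we may differentiate. The terms in $\eta$ cancel:
\begin{equation*}
2G=-3c\eta-c\,\psi'''(0)+O(T)=\frac32\sqrt{\frac{T}{2m\rho_0}}+O(T).
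\end{equation*}
Thus $\lambda=\frac32\sqrt{T/m\rho_0}+O(T)$. For $e^{-E_0/T}\le\kappa\le T^{1+\delta}$ both error terms in Eq.~\eqref{thm1} are $o(\sqrt T)$, and Eq.~\eqref{thm2} follows.

\emph{Galilean invariant chains}. The equations of motion for Eq.~\eqref{chain} are $m\dot l_n=p_{n+1}-p_n$ and $\dot p_n=V'(l_n)-V'(l_{n-1})$. Length, momentum and energy are locally conserved, so $s_n=0$. At pressure $P$ the Gibbs measure is a product of factors $e^{-[p^2/2m+V(l)+Pl]/T}$, and (i) and (ii) are immediate.

The sound mode is $\phi=(p+\delta P/c)/\sqrt{2mT}$, where $\delta P$ is the thermodynamic pressure linearized in length and energy, and $mc^2=-(\partial P/\partial l)_{\rm ad}$ \cite{Spohn}. The speed $c$ is an eigenvalue of the symmetric matrix of current--density covariances, relative to the matrix of density covariances, and $\phi$ is its eigenvector. First order perturbation theory for this eigenvalue gives $\partial_hc=\cum{J-c\phi,\phi,\phi}=2G$.

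The standard fluctuation formulas state that $\delta P$ is uncorrelated with the entropy and that $\langle\delta P\,\delta l\rangle=-T$. The tilt is therefore adiabatic to first order, with $\partial_hl=-\sqrt{T/2m}/c$. This gives the stated $\lambda$, and Theorem~1 gives Eq.~\eqref{main}. For $V=g/2l$, Laplace's method gives $\partial\ln c/\partial l\to-3/2l$ as $T\to0$. Since $G$ is analytic for $T>0$, its zeros are isolated. This completes the proof of Theorem~2.

\emph{Lineshape and transport}. Two consequences follow when $s_n=0$ and $\lambda\ne0$. First, suppose the line has a core of width $\Delta_k\propto|k|^z$, and that the weight at detunings above $\nu$ is at most $C(\Delta_k/\nu)^p$. If $p>1$, as in Eq.~\eqref{kpz}, then $\Gamma_k\le C\Delta_k$. For Lorentzian wings, $p=1$, note that the second moment of the detuning is $O(k^2)$ by Eq.~\eqref{cont}. Splitting the integral \eqref{width} at unit detuning then gives $\Gamma_k\le C\Delta_k|\ln\Delta_k|+Ck^2$. In both cases Eq.~\eqref{main} forces $z\le3/2$ for the core.

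Second, define the finite time sound diffusivity
\begin{equation*}
D_k(t)=\frac{\langle|e^{ickt}\phi_k(t)-\phi_k(0)|^2\rangle}{2k^2t}.
\end{equation*}
Equation~\eqref{W} gives $\Gamma_k=(2k^2/\pi)\int_0^\infty D_k(t')\,dt'/t'$. Times $t'>t$ contribute at most $2/t$ at small $k$, because $\langle|\phi_k|^2\rangle\to1$. Take $\kappa=(20/\lambda t)^{2/3}$ in Eq.~\eqref{main}. For every large $t$ there is then a $k\in[\kappa,M\kappa]$ with
\begin{equation}
\int_0^tD_k(t')\frac{dt'}{t'}\ge\frac{\pi\lambda}{20\sqrt k}\ge C_1\lambda^{4/3}t^{1/3},
\end{equation}
where $C_1>0$ is absolute. Since $D_k(t')\le Ct'$ at short times, the diffusivity cannot be bounded uniformly in $k$ and $t$.

\emph{The quantum gas}. Finally, consider bosons in the continuum with a smooth, finite-range repulsion of any strength, at fixed $T>0$. The sound mode $\phi(x)$ is the corresponding combination of number, momentum and energy densities. The thermodynamic argument above, now with $2G=\partial_h(v+c)$ and $v$ the flow velocity, gives
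\begin{equation*}
\lambda=\sqrt{T/m\rho}\;\left|1+(\partial\ln c/\partial\ln\rho)_{\rm ad}\right| .
\end{equation*}
Let $\hat\varpi$ be the Gibbs density matrix, with eigenvalues $\varpi_\alpha$. We define $S_+$ and $\|A\|$ using the Kubo--Mori product
\begin{equation*}
(A,B)=\sum_{\alpha\beta}A^*_{\alpha\beta}B_{\alpha\beta}\,\frac{\varpi_\alpha-\varpi_\beta}{\ln\varpi_\alpha-\ln\varpi_\beta},
\end{equation*}
which multiplies the usual spectrum by $(1-e^{-\omega/T})T/\omega$.

Here we \emph{assume} that static correlations are short ranged, as is expected in 1D at $T>0$. Precisely, the Fourier transforms of each equal-time cumulant of $\phi$, of $(J(x),J(y))$, and of $(\hat J(x),\phi(y)\phi(y'))$ are taken to be bounded and continuous near zero wavevector, uniformly in the system size.

\textbf{Theorem 3.} \emph{Under this assumption, if $\lambda\neq0$, then for every $\delta>0$ there is $C_\delta>0$ with $\gamma(\kappa)\ge C_\delta\kappa^\delta$ at small $\kappa$. In particular, $\Gamma_k=O(|k|^z)$ requires $z\le3/2$.}

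To prove this, let $X=\int f_\kappa\phi\,dx$ and $Y=\int w_\kappa\phi\,dx$ evolve under $H-c\mathcal P$, with $\mathcal P$ the total momentum. Equations~\eqref{W} and \eqref{WX} hold with the Kubo--Mori norm, and $\dot X=\int f'_\kappa\hat J\,dx$. The assumption gives $\|\dot X\|=O(\kappa)$, $\|[H,Y]\|=O(\kappa)$, and bounded moments of $Y$. It also gives $(\dot X,Y^2)=\kappa^{3/2}[2G\int f'w^2dx+o(1)]$.

We may suppose $\delta<1/2$. Take $F(y)=\min(y^2,\Lambda^2)/2\Lambda$ with $\Lambda=\kappa^{-\delta}$, so that $|F'|\le1$. Any number-conserving self-adjoint extension of $Y$ may be used to define $F(Y)$. By the moment bounds, $\|Y^2-2\Lambda F(Y)\|$ vanishes faster than any power of $\kappa$. Hence
\begin{equation}
\label{qstatic}
(\dot X,F(Y))=\kappa^{3/2+\delta}\Big[G\int f'w^2dx+o(1)\Big].
\end{equation}

The contraction property now holds up to a small error. Put $d(A)=\|[A,\hat\varpi^{1/2}]\|_\HS$. The elementary inequalities between the geometric, logarithmic and arithmetic means give, for Hermitian number-conserving $A$,
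\begin{gather*}
\|A\|\le\|A\hat\varpi^{1/2}\|_\HS\le\|A\|+d(A),\\
d(A)\le\|[H,A]\|/2T .
\end{gather*}
The second line uses $4(\sqrt x-\sqrt y)^2\le(x-y)\ln(x/y)$. For self-adjoint $A$ and $B$, taking matrix elements between their eigenbases shows that
\begin{equation*}
\|F(A)\hat\varpi^{1/2}-\hat\varpi^{1/2}F(B)\|_\HS\le\|A\hat\varpi^{1/2}-\hat\varpi^{1/2}B\|_\HS .
\end{equation*}
With $A=B=Y$ this gives $d(F(Y))\le d(Y)=O(\kappa)$. With $A=Y_t$ and $B=Y$ the triangle inequality then gives
\begin{equation}
\label{qcontract}
\|F(Y_t)-F(Y)\|\le\|Y_t-Y\|+4d(Y).
\end{equation}

Split $(\dot X,F(Y))$ according to the frequency $\nu$ in the moving frame. For $|\nu|\le2T$ we have $|\nu|\le C\int_{1/T}^\infty dt\,(1-\cos\nu t)/t^2$. By Cauchy--Schwarz and Eq.~\eqref{qcontract}, this part is at most $C\{W(X)[W(Y)+\kappa^2]\}^{1/2}$.

For $|\nu|>2T$ and small $\kappa$ the energy transfer exceeds $T$ in modulus, because $X$ carries momentum at most $M\kappa$. The Kubo--Mori weight is then at most $C(\sqrt{\varpi_\alpha}-\sqrt{\varpi_\beta})^2$. This part is therefore at most $C\|\dot X\|\,d(F(Y))=O(\kappa^2)$. Altogether
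\begin{equation*}
|(\dot X,F(Y))|\le C\left[\gamma(\kappa)\kappa^{3/2}+\kappa^2\right],
\end{equation*}
and comparison with Eq.~\eqref{qstatic} proves Theorem~3.

\emph{Conclusion}. We have shown that stationarity, short-ranged static correlations and a nonzero three-phonon coupling force a linewidth of at least KPZ order. For the two classical models all the hypotheses have been verified, while for the quantum gas static clustering remains an assumption. Galilean invariance, emphasized in Ref.~\cite{KL}, is not needed for the bound, since the lattice GPE lacks it.

We have not proved the full conjecture \eqref{kpz}. The bound concerns the mean detuning, and constrains the width at half maximum only under a condition on the wings such as the one above. Nor do we prove a matching upper bound. That will require some use of chaos, because the integrable Toda chain also satisfies (i) and (ii), and its correlations spread ballistically \cite{Toda}. Theorem~1 applies unchanged to each mode with $G\neq0$ in a multicomponent lattice fluid satisfying (i) and (ii).

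\end{document}
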